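\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[authoryear]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}{Example}
\newtheorem{assumption}{Assumption}
\newtheorem*{claim}{Claim}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\MON}{\mathrm{OPT}_{\mathrm{mon}}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\optimization}{\textsc{MinFeasibleCities}}
\newcommand{\greq}{\textsc{GreedyEqual}}

\title{Monotone City Sampling with One Additional City}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Where population registers are kept locally, invitations to a \emph{citizens' assembly} must be concentrated on few cities, yet reach every resident with the same probability. G\"olz, Maly, Schmidt-Kraepelin, Utke, and Verpoort gave an additive $2$-approximation for the number of contacted cities under an assumption on very large cities. In the absence of such cities, their algorithm is also \emph{ex-post monotone}: a larger contacted city never receives fewer letters than a smaller one. They asked whether an ex-post monotone additive $1$-approximation exists.

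We give one that runs in polynomial time under the same assumption, and it stays monotone when very large cities are present. Both the guarantee and the assumption are tight, regardless of running time. Monotonicity can cost one city when the assumption holds, and it can cost arbitrarily many when the assumption is relaxed by a factor of $1+\varepsilon$.
\end{abstract}

\section{Introduction}

A \emph{citizens' assembly} is a panel of randomly chosen residents who deliberate on a policy question. Recruitment begins with invitation letters, and every resident should be equally likely to receive one. In Germany, the addresses are held by the individual municipalities, which we call cities. Each city has to be approached separately, and each releases only a limited number of addresses.

\citet{GMS+25} model this task as the problem \optimization. A fixed number of letters is to be allocated at random, so that no city exceeds its capacity and each city's expected number of letters is proportional to its population. The goal is to minimize the largest number of cities that any outcome contacts. The problem is NP-hard, but they approximate it within one city in polynomial time.

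The outcomes of that approximation can be hard to defend, since a large city may receive far fewer letters than a small one. For this reason, the same authors propose \emph{ex-post monotonicity}, which rules out such inversions among the contacted cities. Their algorithm \greq{} is an additive $2$-approximation if every \emph{oversized} city, meaning one with more than a $1/t$ share of the population at budget $t$, can receive all letters. It is monotone if no city is oversized. They show that \greq{} may need both additional cities, and they ask whether some monotone algorithm needs only one.

\paragraph{Our Results and Techniques}
We answer this question. Under the assumption of \citeauthor{GMS+25}, we give a polynomial-time, ex-post monotone additive $1$-approximation (Theorem~\ref{thm:main}). The benchmark is the best distribution overall, monotone or not. Even the existence of such a distribution was open.

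We then show that neither the bound nor the assumption can be improved. On an instance with five cities, none of them oversized, every monotone distribution needs the additional city (Theorem~\ref{thm:one}). If cities of limited capacity may be oversized by a factor of just $1+\varepsilon$, then no additive guarantee is possible at all (Theorem~\ref{thm:unbounded}).

By duality, our task is to match the value of the fair shares under any given weights on the cities. We start from the best unconstrained allocation and lower the weights of its largest entries until a second allocation ties with it. Exchanging cities between the two yields a monotone allocation with one more city. The two allocations are hard to compute, but the result of the exchange is either explicit or has enough slack to be matched by dynamic programming.

\paragraph{Related Work}
The model, the monotonicity property, and the best previous guarantees are due to \citet{GMS+25}, and we know of no later improvement. From their non-monotone approximation we take the use of a separation oracle that may spend one more city, as well as the idea of spending it on the two tied items of a knapsack relaxation. Computing a convex decomposition from an approximate oracle goes back to \citet{CV02}, and our dynamic programs use the rounding technique of \citet{IK75}.

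When all capacities are equal, the problem reduces to sampling with probability proportional to size \citep{BH83}; see \citet{XX13} for a related decomposition into sparse vectors. Most other algorithmic work on assemblies concerns the later step of choosing a panel among the volunteers \citep[e.g.,][]{FGG+21,AG26}.

\section{The Theoretical Model}\label{sec:model}

We use the model of \citet{GMS+25}. There are $n$ cities and $\ell\in\mathbb N$ letters. City $i$ has a rational population share $\pi_i>0$ and an integer capacity $u_i$, where $\sum_i\pi_i=1$, $\pi_1\le\dots\le\pi_n$, and $u_1\le\dots\le u_n\le\ell$. Its \emph{fair share} is $p_i=\pi_i\ell$, and we assume $p_i\le u_i$. For a vector $x$ and a set $S$ of cities, we write $x(S)=\sum_{k\in S}x_k$. We write $S+k$ and $S-k$ for adding and removing a city.

An \emph{allocation} is a real vector $a$ with $0\le a\le u$ and $\sum_i a_i=\ell$. It is \emph{$t$-bounded} if it has at most $t$ non-zero entries, and $A_t$ is the set of these allocations. It is \emph{monotone} if $a_i\le a_k$ for all $i<k$ with $a_k>0$. A distribution over allocations is \emph{ex-ante fair} if its mean is $p$, and \emph{ex-post monotone} if all its allocations are monotone.

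Let $\OPT$ be the least $t$ for which there is an ex-ante fair distribution over $A_t$, that is, for which $p\in\conv A_t$. Let $\MON$ be the least $t$ for which there is one that is also ex-post monotone. We have $\MON\le n$, since $p$ is itself a monotone allocation. As for \greq, allocations may be fractional. Dependent rounding \citep{GKP+06} makes them integral, preserves fairness, capacities and the number of cities, and keeps them monotone up to one letter.

At budget $t$, city $i$ is \emph{oversized} if $\pi_i>1/t$. The following is Assumption~1 of \citet{GMS+25}.

\begin{assumption}\label{ass}
Every oversized city $i$ has $u_i=\ell$.
\end{assumption}

The assumption becomes more demanding as $t$ grows. They report that it holds on their German data for all $t\le420$, whereas the budget used in practice was $80$.

\begin{example}\label{ex}
Let $\ell=5$, $u=(1,1,3,5,5)$, and $p=u/3$. Choose one of the first three cities uniformly and fill it to capacity. Send the remaining letters to one of the last two cities, again chosen uniformly. This is ex-ante fair, and a single city does not suffice, so $\OPT=2$. The distribution is not monotone: when city $3$ receives three letters, a larger city receives two.
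\end{example}

\section{A Monotone Additive $1$-Approximation}\label{sec:main}

\begin{theorem}\label{thm:main}
There is a polynomial-time algorithm that returns an ex-ante fair and ex-post monotone distribution. If Assumption~\ref{ass} holds for $t=\OPT+1$, then this distribution contacts at most $\OPT+1$ cities.
\end{theorem}

Our allocations spread the letters as evenly as possible over a set $S$ of cities. Call $e(S)=u(S)-\ell$ the \emph{excess} of $S$, and call $S$ \emph{feasible} if $e(S)\ge0$. For feasible $S$, define
\[
h_\lambda(S)=\sum_{k\in S}\min(u_k,\lambda)
\qquad\text{and}\qquad
\lambda(S)=\sup\{\lambda: h_\lambda(S)\le\ell\}.
\]
We call $\lambda(S)$ the \emph{level} of $S$. The \emph{water-filling allocation} $a^S$ sends $\min(u_k,\lambda(S))$ letters to each $k\in S$. It is monotone because the capacities are sorted. If $|S|\le t$, then $\lambda(S)\ge\ell/t$.

The theorem rests on the following oracle, which does not need the populations to be sorted.

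\begin{proposition}\label{prop:oracle}
Let $t\ge2$, $p\in\conv A_{t-1}$, and $p_k\le\ell/t$ for all $k$. Given $\bar y\in\mathbb Q^n$, one can find in polynomial time a feasible set $S$ with $|S|\le t$ and $\bar y\cdot a^S\ge\bar y\cdot p$.
\end{proposition}

The oracle searches a list of polynomially many sets. It can therefore also be run when the hypotheses fail, in which case it may report that it found nothing.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $t\in\{2,\dots,n\}$, and suppose first that no city is oversized. Consider the polyhedron
\[
Y=\{\bar y:\ \bar y\cdot(p-a^S)\ge1\text{ for all feasible $S$ with }|S|\le t\}.
\]
Its inequalities have polynomial encoding length. Given a separation oracle, the ellipsoid method decides in oracle-polynomial time whether such a polyhedron is empty \citep[Theorem~6.4.1]{GLS93}. We run it with the oracle of Proposition~\ref{prop:oracle}. Every set that the oracle returns gives a violated inequality, and we abort if it finds nothing. For $t>\OPT$, this never happens.

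If we do not abort, the method declares $Y$ empty. The same answers are valid for the polyhedron defined by the returned inequalities alone, so this polyhedron is empty too. Hence no hyperplane strictly separates $p$ from the polynomially many returned allocations. Thus $p$ is a convex combination of them, and a linear program finds the probabilities.

Now suppose that there are oversized cities and that Assumption~\ref{ass} holds. Split each oversized city $i$ into $\lceil t\pi_i\rceil$ copies of equal population and capacity $\ell$. No copy is oversized. The split does not increase $\OPT$, since the letters of a city can be passed to a random copy. Run the above procedure on the new instance. In each resulting allocation, pool the letters of all copies and send them to a single oversized city, drawn with probability proportional to its population. This preserves fairness and does not increase the number of contacted cities. It also preserves monotonicity: a contacted copy receives at least as many letters as any other city, and the oversized cities have the largest indices.

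Finally, try all $t\in\{2,\dots,n\}$ that satisfy Assumption~\ref{ass} in increasing order, and return the first distribution found. If there is none, return the deterministic allocation $p$.
\end{proof}

\section{Finding a Good Set of Cities}\label{sec:oracle}

In this section, we establish the structure behind Proposition~\ref{prop:oracle}. The objects defined here serve the analysis and need not be computed. The search itself is described in Appendix~\ref{app}.

\paragraph{The Base Allocation}
Call an allocation $a$ \emph{basic} if at most one city is \emph{partial}, meaning that $0<a_k<u_k$. There are finitely many basic allocations. Every linear function attains its maximum over $A_{t-1}$ at one of them, as one sees by filling the support of a maximizer in order of decreasing weight.

Let $b$ be a basic maximizer of $\bar y\cdot b$ over $A_{t-1}$, with support $B$. Let $j$ be its partial city or, if there is none, a city of least weight in $B$. In both cases $j$ has the least weight in $B$, and all cities in $F=B-j$ are full. All allocations have the same total, so we may shift the weights to get $\bar y_j=0$. Call a city \emph{positive} if its weight is positive, and \emph{outside} if it is not in $B$.

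Suppose that no outside city is positive. Let $S$ consist of all positive cities, together with the largest cities of weight zero, up to a total of $t$ cities. Then $u(S)\ge u(B)\ge\ell$. Each positive city receives at least $\min(u_k,\ell/t)\ge p_k$ letters and no city of negative weight receives any, so $\bar y\cdot a^S\ge\bar y\cdot p$.

From now on, assume that some outside city is positive, and let $\beta>0$ be the maximum of $\bar y_ku_k$ over the outside cities. The optimality of $b$ implies $|B|=t-1$ and, for every positive outside city $k$,
\begin{enumerate}[label=(P\arabic*),leftmargin=3em]
\item\label{P1} $u_k<b_j$, and
\item\label{P2} $\bar y_ku_k\le\bar y_zu_z$ for all $z\in F$ with $u_z\le u_k$.
\end{enumerate}
Indeed, if \ref{P1} failed, we could replace $j$ by $k$. If \ref{P2} failed, we could replace $z$ by $k$ and take the missing $u_k-u_z<b_j$ letters from $j$.

Let $c>0$ be the unique solution of $\sum_{k\in B}(b_k-c)^+=c$. Call a city \emph{big} if $u_k>c$, and \emph{small} otherwise. Let $C$ be the set of big cities in $F$, and let $\zeta=(b_j-c)^+$. From $\ell=c+\sum_{k\in B}\min(b_k,c)$ and the definition of $c$, we get
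\begin{equation}\label{eq:c}
c\ge\ell/t,\qquad b_j\le2c,\qquad \sum_{k\in C}(u_k-c)=c-\zeta,\qquad h_c(F)=\ell-c-\min(b_j,c).
\end{equation}

\paragraph{Truncating the Weights}
Water-filling takes letters away from the cities in $C$, which is costly if their weights are high. Their fair shares are at most $\ell/t$, however, and this allows us to lower these weights.

For $\gamma>0$, let $y^\gamma$ arise from $\bar y$ by replacing $\bar y_k$ with $\min(\bar y_k,\gamma)$ for all $k\in C$. Fix the least $\gamma\ge\beta/(2c)$ for which $b$ maximizes $y^\gamma$ over $A_{t-1}$. It exists because the condition is closed and holds for large $\gamma$. Write
\[
y=y^\gamma,\qquad v_k=y_ku_k,\qquad m=y\cdot b=v(F),\qquad \Gamma=\{k\in C:\bar y_k\ge\gamma\}.
\]
Since $b$ is optimal for $y$, properties \ref{P1} and \ref{P2} also hold for $y$.

Call a feasible set $S$ \emph{good} if $|S|\le t$, $\Gamma\subseteq S$, and $y\cdot a^S\ge m$. A good set is all we need, because
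\begin{equation}\label{eq:good}
\bar y\cdot(a^S-p)=y\cdot(a^S-p)+\sum_{k\in\Gamma}(\bar y_k-\gamma)(a^S_k-p_k)\ge0.
\end{equation}
Here, $y\cdot p\le m$ as $p\in\conv A_{t-1}$, and $a^S_k\ge\min(u_k,\ell/t)\ge p_k$ for $k\in S$.

If $S$ is feasible and $h_c(S)\le\ell$, then its level is at least $c$, and only big cities are not full in $a^S$. If these have weight $y_k\le\gamma$, then
\begin{equation}\label{eq:lin}
y\cdot a^S\ge v(S)-\gamma\,e(S).
\end{equation}

\paragraph{Three Types of Good Sets}
One type of good set is described by a \emph{sweep} over a set $I$ of cities. Sort $I$ by non-increasing $(\bar y_k-\theta)u_k$, and let $\theta$ decrease from $+\infty$ to $-\infty$. Resolving ties one at a time, we obtain a sequence of at most $n^2$ orders. Consecutive orders differ in one transposition of neighbors, and the last order sorts $I$ by non-increasing capacity.

\begin{lemma}\label{lem:structure}
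There is a good set $S$, all of whose cities have non-negative weight, of one of the following types.
\begin{enumerate}[label=(\Alph*),leftmargin=2.5em]
\item We have $e(S)\ge c/t^3$. The cities of $S$ with $u_k\le\lambda(S)$ are the cities of $F$ with $u_k\le\lambda(S)$ and at most two others.
\item We have $\Gamma=\{k:u_k>c,\ \bar y_k\ge\gamma\}$. The set $S$ contains all cities with $v_k>t\beta$, and $h_c(S)\le\ell-c/8$. Some outside city $\alpha$ satisfies $v(S)\ge m+v_\alpha$ and $v_\alpha\ge\gamma c/t^3$, as well as
\[
\text{\emph{(B1)}}\ \ \gamma\,e(S)\le v_\alpha/2
\qquad\text{or}\qquad
\text{\emph{(B2)}}\ \ y_\alpha\ge\gamma\ \text{ and }\ c/(2t^3)\le e(S)\le u_\alpha .
\]
\item For some $\tau$, the set $S$ consists of $\{k:\bar y_k>0,\ u_k>\tau\}$ and a prefix of an order in the sweep over $\{k:\bar y_k\ge\gamma,\ u_k\le\tau\}$.
\end{enumerate}
\end{lemma}

The existence of a monotone distribution needs only that $S$ is good. The types are what makes the search efficient.

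\begin{proof}
We first study what happens when one city is added to $B$. This disposes of three easy cases. In the remaining case, we combine $b$ with a second optimal allocation.

\medskip\noindent\textbf{Adding one city.}
Let $k$ be a positive outside city, $a=a^{B+k}$, and $\lambda=\lambda(B+k)$. By \ref{P1} and \eqref{eq:c}, we have $h_c(B+k)\le\ell$, so $\lambda\ge c$. The cities of $F$ lose
\[
R=\sum_{z\in F}(u_z-\lambda)^+=a_k+a_j-b_j
\]
letters, each of weight at most $\gamma$. Hence $y\cdot a\ge m+y_ka_k-\gamma R$. We will use three bounds on $R$:
\begin{enumerate}[label=(R\arabic*),leftmargin=3em]
\item\label{R1} $R\le c-\zeta$.
\item\label{R2} If $\lambda\le b_j$, then $R\le a_k$.
\item\label{R3} If $\lambda>b_j>c$, then $u_k\le c-2\zeta$ and $R\le(c+u_k)/2$.
\end{enumerate}
The first two are immediate. For the third, $a_k=u_k$ and $b_j\le a_j\le\lambda$ give $u_k\le R\le u_k+\lambda-b_j$. As $R>0$, some city of $F$ has capacity above $\lambda$, so \eqref{eq:c} gives $R+(\lambda-c)\le c-\zeta$. Since $\lambda-c>\zeta$, this implies $u_k\le c-2\zeta$. Adding the two upper bounds on $R$ yields $2R\le c+u_k-2\zeta$.

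Suppose that some big outside city $k$ has $y_k\ge\gamma$. Then $y_ka_k\ge\gamma c\ge\gamma R$, so $B+k$ is good and of type~(A). This is the first easy case, and we now assume that it does not occur. Then $\Gamma$ has the form stated in~(B), and every big city has $y_k\le\gamma$.

\begin{claim}
Let $k$ be a positive outside city with $y_ka_k\ge\gamma R$. If $u_k\ge c/t^3$ or $v_k\ge\gamma c/2$, then $B+k$ is a good set of type~(A) or~(B).
\end{claim}

Indeed, $S=B+k$ is good, and it has type~(A) if $e(S)\ge c/t^3$. Otherwise, $u_k\le e(S)<c/t^3\le c/8$, so $v_k\ge\gamma c/2$. Moreover, $v(S)=m+v_k$ and $h_c(S)\le\ell+e(S)-c$. Thus $S$ has type~(B) with $\alpha=k$, and (B1) holds.

The second easy case is $\gamma=\beta/(2c)$. Take an outside city $k$ with $v_k=\beta$. Since $u_k<b_j\le2c$, we have $a_k\ge u_k/2$. Therefore $y_ka_k\ge\beta/2=\gamma c$, and the claim applies.

The third easy case is that two big positive outside cities $k,k'$ have $y_k+y_{k'}\ge\gamma$, say with $y_k\ge\gamma/2$. Then $b_j>c$. If $\zeta\ge c/2$, the claim applies to $k$ by \ref{R1}. If $\zeta<c/2$, then $S=F+k+k'$ has level $c$ by \eqref{eq:c} and excess at least $c-\zeta$. Its value is at least $m+(y_k+y_{k'})c-\gamma(c-\zeta)\ge m$, so it is good and of type~(A).

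We may thus assume that $\gamma>\beta/(2c)$, and that
\begin{equation}\label{eq:two}
\text{the weights of any two big positive outside cities sum to less than }\gamma.
\end{equation}

\medskip\noindent\textbf{A second optimal allocation.}
By the choice of $\gamma$, the allocation $b$ is beaten under $y^{\gamma'}$ for every $\gamma'$ slightly below $\gamma$. One basic allocation $b'\in A_{t-1}$ beats it along a sequence $\gamma'\uparrow\gamma$. Then $y\cdot b'=m$. For $\gamma'$ close to $\gamma$, the vectors $y^{\gamma'}$ and $y$ differ only on $\Gamma$, so some $k^*\in\Gamma$ has $b'_{k^*}<u_{k^*}$. Let $B'$ be the support of $b'$, and set $K'=B'\setminus B$ and $Z'=B\setminus B'$. Note that $|K'|\le|Z'|$.

Since $b'$ is optimal, we can neither shift letters from a city of weight below $\gamma$ to $k^*$, nor replace such a city by $k^*$. Hence
\begin{equation}\label{eq:W}
k\in B'\text{ and }y_k<\gamma\quad\Longrightarrow\quad k^*\notin B'\text{ and }b'_k>u_{k^*}>c .
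\end{equation}
In particular, the small cities in $K'$ have weight at least $\gamma$, whereas the big ones have weight below $\gamma$. Some city in $K'$ is positive, since otherwise $y\cdot b'<v(F)$.

\medskip\noindent\textbf{Case 1: all cities in $K'$ are big.}
Then $k^*\in Z'$ by \eqref{eq:W}, and $b_j>c$ by \ref{P1}. Let $K^+$ be the set of positive cities in $K'$. From $y\cdot b'=v(F)$ we get $v(K^+)\ge v(Z')$. Fix $k^\circ\in K^+$, and match the cities of $K^+-k^\circ$ to distinct cities of $Z'-k^*$. Keep only the matched pairs $(k,z)$ with $v_k>v_z$, and let $K$ and $Z$ be their two sides. Then
\[
v_{k^\circ}+v(K)\ge v_{k^*}+v(Z).
\]
In each kept pair, $b_z>u_k>c$ by \ref{P1} or \ref{P2}. Thus $y_z<y_k<\gamma$ and $z\notin\Gamma$.

Let $S=(B\setminus Z)\cup K+k^\circ$. This set has $t$ cities and contains $\Gamma$. It has one more big city than $B$ and the same small ones, so its level is $c$ by \eqref{eq:c}. Consequently,
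\[
y\cdot a^S\ge m+\gamma c-\Lambda,\qquad\text{where }\Lambda=\sum_{k\in S}y_k(u_k-c)^+ .
\]
The cities of $C$, or their smaller replacements, contribute at most $\gamma(c-\zeta)$ to $\Lambda$. The other big cities of $S$ are $k^\circ$ and either $j$ or its replacement. They contribute at most $\gamma\zeta$, by \ref{P1}, \eqref{eq:two}, and $y_j=0$. So $\Lambda\le\gamma c$, and $S$ is good. It has type~(A) if $e(S)\ge c/2$.

Suppose that $e(S)<c/2$. Since $e(S)=\sum_{k\in S}(u_k-c)^+$, we have $\Lambda\le\gamma c/2$ and $\sum_{z\in Z}(u_z-c)>c/2$. Pick $w\in Z$ with $u_w-c\ge c/(2t)$. By \eqref{eq:two}, some city in $K+k^\circ$ has weight below $\gamma/2$. Replacing it by $w$ keeps the level at $c$ and costs at most $\gamma c/2$. The new set is good and of type~(A).

\medskip
In the remaining cases, let $\alpha$ be a small city of largest capacity in $K'$. Recall that $y_\alpha\ge\gamma$.

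\medskip\noindent\textbf{Case 2: $B'$ has a city of non-positive weight, or $K'$ has two big cities.}
By \ref{P1} and \eqref{eq:two}, there is a city $k\in B'$ with $y_k\le0$, or else $b_j>c$ and there is one with $y_k\le\gamma/2$. As $y_k<y_\alpha$, city $\alpha$ is full in $b'$. By \eqref{eq:W}, we can modify $b'$ by replacing $\alpha$ with a full $k^*$ and taking the missing $u_{k^*}-u_\alpha$ letters from $k$. This does not increase the value, so
\[
v_\alpha\ge\gamma u_{k^*}-y_k(u_{k^*}-u_\alpha).
\]
Consider $B+\alpha$, in which $\alpha$ is full. If $y_k\le0$, then $v_\alpha\ge\gamma c\ge\gamma R$. Otherwise, $v_\alpha\ge\gamma(c+u_\alpha)/2\ge\gamma R$ by \ref{R2} and \ref{R3}. In both cases, the claim applies.

\medskip\noindent\textbf{Case 3: all cities in $B'$ are positive, and $K'$ has at most one big city.}
Then $j\notin B'$, and counting letters gives
\begin{equation}\label{eq:mass}
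u(K')\ge b_j+u(F\setminus B').
\end{equation}

\smallskip\noindent\emph{Case 3a: $b_j\le c/t^2$.}
Let $\tau=tb_j$. By \ref{P1} and \eqref{eq:mass}, $u(F\setminus B')<\tau<c$. Hence $k^*$ is the partial city of $b'$, and all cities of $B'$ have weight at least $\gamma$ by \eqref{eq:W}. It follows that $H=\{k:\bar y_k>0,\ u_k>\tau\}$ equals $\{k\in F:u_k>\tau\}$ and that $C\subseteq H\subseteq B'$. Moreover, $N'=B'\setminus H$ is contained in $I=\{k:\bar y_k\ge\gamma,\ u_k\le\tau\}$. Let $r=|N'|$ and $s_k=(y_k-\gamma)u_k$, which is non-negative on $I$. Then $m=\gamma\ell+s(H)+s(N')$.

Follow the sweep over $I$ from $\theta=\gamma$ to the first order whose $r$-prefix has capacity at least $u(N')$. If this is the starting order, let $N$ be that prefix; then $s(N)\ge s(N')$. Otherwise, the previous $r$-prefix $N^-$ has $u(N^-)<u(N')$. It maximizes $s+(\gamma-\theta)u$ among all $r$-subsets of $I$ for some $\theta\le\gamma$, so $s(N^-)\ge s(N')$. In this case, let $N$ be the $(r+1)$-prefix, which contains both $r$-prefixes.

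Either way, $S=H\cup N$ is feasible, $|S|\le t$, and $s(N)\ge s(N')$. Since $u(H)<\ell$, we have $e(S)\le t\tau\le c$, so $h_c(S)\le\ell$ by \eqref{eq:c}. Now \eqref{eq:lin} gives $y\cdot a^S\ge\gamma\ell+s(S)\ge m$, and $S$ has type~(C).

\smallskip\noindent\emph{Case 3b: $b_j>c/t^2$.}
If $K'$ has no big city, then its small cities have total capacity at least $b_j$ by \eqref{eq:mass}. If it has one, then $k^*\notin B'$, and their total capacity exceeds $u_{k^*}>c$ by \ref{P1} and \eqref{eq:mass}. In both cases, $u_\alpha\ge c/t^3$. If $\lambda(B+\alpha)\le b_j$, then the claim applies by \ref{R2}. So we may assume that
\begin{equation}\label{eq:light}
c/t^3\le u_\alpha\le c-2\zeta,
\end{equation}
where the upper bound is trivial for $\zeta=0$ and follows from \ref{R3} otherwise.

We replace $j$ by several cities of $K'$, making room by removing small cities. List $K'$ as $k_1,k_2,\dots$ by non-increasing capacity, with $\alpha\in\{k_1,k_2\}$. List the small cities of $F\setminus B'$ as $z_1,\dots,z_d$. For $1\le q\le\bar q=\min(|K'|,d+2)$, define
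\[
K_q=\{k_1,\dots,k_q\},\qquad Z_q=\{z_1,\dots,z_{q-2}\},\qquad S_q=(F\setminus Z_q)\cup K_q,
\]
where $Z_1=Z_2=\emptyset$. Then $e(S_q)=u(K_q)-u(Z_q)-b_j$, which is negative for $q=1$. We show that $e(S_{\bar q})\ge0$. For $\bar q=|K'|$, this follows from \eqref{eq:mass}. Otherwise, $|K'|\le|Z'|=d+|C\setminus B'|+1$ implies that fewer than $|C\setminus B'|$ cities of $K'$ are unused. They are all small, so their total capacity is at most $u(C\setminus B')$, and \eqref{eq:mass} applies again.

Let $q\ge2$ be minimal with $e(S_q)\ge0$, and write $S,K,Z$ for $S_q,K_q,Z_q$. Then $|S|=t$, $C\subseteq S$, and
\begin{equation}\label{eq:cross}
0\le e(S)<u_{k_q}\le u_\alpha,\qquad u_{k_1}+u_{k_2}\le b_j+e(S).
\end{equation}
The last inequality is an equality for $q=2$, and it follows from $e(S_2)<0$ for $q\ge3$.

To bound the value of $S$, perform the reverse exchange in $b'$. Remove the $q-1$ cities of $K-\alpha$, fill the $q-2$ cities of $Z$, and give the remaining
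\[
x=b_j+e(S)-u_\alpha-\omega
\]
letters to $j$, where $\omega=u(K-\alpha)-b'(K-\alpha)$. By \eqref{eq:cross}, $x\le b_j$. Since $b'$ is basic, $\omega$ is at most the capacity of one city in $K-\alpha$. So $u_\alpha+\omega\le u_{k_1}+u_{k_2}$, and $x\ge0$ by \eqref{eq:cross}. The result thus lies in $A_{t-1}$ and is no better than $b'$. This shows that $v(Z)\le v(K-\alpha)$, and therefore
\[
v(S)\ge m+v_\alpha .
\]
It also shows that $v(Z)\le t\beta$, so $S$ contains all cities with $v_k>t\beta$.

By \eqref{eq:c}, \eqref{eq:light}, and \eqref{eq:cross}, we have $h_c(S)\le\ell+e(S)-(c-\zeta)\le\ell$. Hence \eqref{eq:lin} gives $y\cdot a^S\ge m+v_\alpha-\gamma u_\alpha\ge m$, and $S$ is good.

If $e(S)\le7c/8-\zeta$, then $S$ has type~(B). Here (B1) holds if $e(S)\le u_\alpha/2$, and (B2) holds otherwise. If $e(S)>7c/8-\zeta$, then \eqref{eq:light} and \eqref{eq:cross} give $\zeta<c/8$, and so $e(S)>3c/4>b_j/2$. For $q\ge3$, we would have $e(S)<u_{k_2}<b_j/2$. Thus $S=F+k_1+k_2$, which has type~(A).
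\end{proof}

\section{The Price of Monotonicity}\label{sec:price}

Theorem~\ref{thm:main} shows that $\MON\le\OPT+1$ under Assumption~\ref{ass}. The additional city is needed even with unlimited running time.

\begin{theorem}\label{thm:one}
There is an instance with $\MON=\OPT+1$ in which no city is oversized for $t=\OPT+1$.
\end{theorem}

\begin{proof}
In Example~\ref{ex}, $\OPT=2$ and $\pi_5=1/3$. Consider any ex-ante fair distribution over $A_2$. No two of the first three cities can hold five letters, so each allocation contacts at most one of them. Each of them has to be contacted with probability at least $p_i/u_i=1/3$. These probabilities are therefore exactly $1/3$, and each of the three cities is full whenever it is contacted. When city $3$ is contacted, it receives three letters and a larger city receives two. So $\MON\ge3$, and Theorem~\ref{thm:main} gives equality.
\end{proof}

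One might hope to dispense with Assumption~\ref{ass}, as the non-monotone approximation does. But even a slight relaxation rules out every additive guarantee.

\begin{theorem}\label{thm:unbounded}
For every $\varepsilon>0$ and $g\in\mathbb N$, there is an instance with $\pi_n\le(1+\varepsilon)/(\OPT+1)$ and $\MON\ge\OPT+g$. Without a bound on $\pi_n$, the ratio $\MON/\OPT$ can exceed $2-\varepsilon$.
\end{theorem}

\begin{proof}
Fix integers $q\ge2$ and $N\ge0$. For each $r=1,\dots,q$, create a \emph{rigid} city with fair share and capacity $q^r$, followed by a \emph{flexible} city $f_r$ with fair share $q^r$. The capacity of $f_r$ is $q^{r+1}$ for $r<q$, and $2q^q$ for $r=q$. Just before $f_q$, insert $N$ further rigid cities with fair share and capacity $q^q$. Let $\ell$ be the sum of all fair shares. There are $n=N+2q$ cities, and $\pi_n\le1/(N+2)$.

We first show that $\OPT\le N+q+2$. Always fill the rigid cities. On disjoint events of probability $1/q$ each, fill one of $f_1,\dots,f_{q-1}$. Give the remaining letters to $f_q$. Their number lies between $0$ and $2q^q$, and the distribution is ex-ante fair.

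Now consider an ex-ante fair and ex-post monotone distribution. The rigid cities are always full. We show by downward induction on $r$ that $f_r$ always receives exactly $q^r$ letters. Suppose that this holds for $f_{r+1},\dots,f_q$. If $f_r$ received nothing, then $f_1,\dots,f_{r-1}$ would have to exceed their fair shares by a total of $q^r$. But their capacities leave room for only $\sum_{i<r}(q^{i+1}-q^i)<q^r$. So $f_r$ is always contacted. By monotonicity, it receives at least as many letters as the preceding rigid city, namely $q^r$. As this is also its mean, the induction is complete.

Hence $\MON=N+2q\ge\OPT+q-2$. For the first statement, take $q=g+2$ and $N\ge(q+1)/\varepsilon$. For the second, take $N=0$ and $q$ large.
\end{proof}

\section{Discussion}

Under Assumption~\ref{ass}, ex-post monotonicity costs at most one city, and a distribution that attains this bound can be computed in polynomial time. This matches the best polynomial-time guarantee without monotonicity. Our algorithm relies on the ellipsoid method and on large dynamic programs, so it does not replace \greq{} as a practical method. It would be valuable to obtain the same guarantee from a procedure that is as easy to explain.

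For instances that violate the assumption, Theorem~\ref{thm:unbounded} leaves two questions. Is a factor of two the worst case for $\MON/\OPT$? And can $\MON$ itself be approximated within one city on all instances?

\begin{thebibliography}{9}

\bibitem[Brewer and Hanif(1983)]{BH83}
K.~R.~W. Brewer and M.~Hanif.
\newblock \emph{Sampling with Unequal Probabilities}.
\newblock Springer, 1983.

\bibitem[Carr and Vempala(2002)]{CV02}
R.~Carr and S.~Vempala.
\newblock Randomized metarounding.
\newblock \emph{Random Structures \& Algorithms}, 20(3):343--352, 2002.

\bibitem[de~Azevedo and G\"olz(2026)]{AG26}
G.~de~Azevedo and P.~G\"olz.
\newblock Maximally random sortition.
\newblock arXiv:2604.02712, 2026.

\bibitem[Flanigan et~al.(2021)]{FGG+21}
B.~Flanigan, P.~G\"olz, A.~Gupta, B.~Hennig, and A.~D. Procaccia.
\newblock Fair algorithms for selecting citizens' assemblies.
\newblock \emph{Nature}, 596:548--552, 2021.

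\bibitem[Gandhi et~al.(2006)]{GKP+06}
R.~Gandhi, S.~Khuller, S.~Parthasarathy, and A.~Srinivasan.
\newblock Dependent rounding and its applications to approximation algorithms.
\newblock \emph{Journal of the ACM}, 53(3):324--360, 2006.

\bibitem[G\"olz et~al.(2025)]{GMS+25}
P.~G\"olz, J.~Maly, U.~Schmidt-Kraepelin, M.~Utke, and P.~C. Verpoort.
\newblock City sampling for citizens' assemblies.
\newblock arXiv:2509.07557, 2025.

\bibitem[Gr\"otschel et~al.(1993)]{GLS93}
M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver.
\newblock \emph{Geometric Algorithms and Combinatorial Optimization}.
\newblock Springer, second edition, 1993.

\bibitem[Ibarra and Kim(1975)]{IK75}
O.~H. Ibarra and C.~E. Kim.
\newblock Fast approximation algorithms for the knapsack and sum of subset problems.
\newblock \emph{Journal of the ACM}, 22(4):463--468, 1975.

\bibitem[Xu and Xu(2013)]{XX13}
G.~Xu and Z.~Xu.
\newblock On the $\ell_1$-norm invariant convex $k$-sparse decomposition of signals.
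\newblock arXiv:1305.6021, 2013.

\end{thebibliography}

\appendix

\section{Missing Proofs}\label{app}

\begin{proof}[Proof of Proposition~\ref{prop:oracle}]
We may assume $t\le n$. We build a list of polynomially many sets and return one that is feasible, has at most $t$ cities, and satisfies $\bar y\cdot a^S\ge\bar y\cdot p$. To \emph{guess} an object means to try all of polynomially many possibilities. In particular, we can guess any set defined by thresholds on $u_k$ and $\bar y_k$, without knowing the thresholds.

Guess $j$ and shift the weights so that $\bar y_j=0$. Add to the list the set used in Section~\ref{sec:oracle} when no outside city is positive. For the other case, let $S$ be the set from Lemma~\ref{lem:structure}. If $S$ has type~(C), we can guess it, and \eqref{eq:good} applies.

For the other two types, we use the standard knapsack dynamic program. Suppose that each city in a set $I$ has a \emph{signature}, consisting of constantly many non-negative, polynomially bounded integers, and a \emph{score}. Both add up over subsets. Then one can compute in polynomial time, for every attainable signature, a subset of $I$ of maximum score with that signature. Scores may be pairs that are compared lexicographically.

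Let $\delta=\ell/(16t^6)$. Then $u_k/\delta\le16t^6$ for all $k$, and $t\delta\le c/(16t^4)$ by \eqref{eq:c}.

\medskip\noindent\textbf{Type (A).}
Here we work with the original weights and write $\bar v_k=\bar y_ku_k$. Let $\lambda=\lambda(S)$, and partition $S$ into
\[
L=\{k\in F:u_k\le\lambda\},\qquad L_1=\{k\in S\setminus F:u_k\le\lambda\},\qquad H=\{k\in S:u_k>\lambda\}.
\]
We have $|L_1|\le2$. Since $e(S)=\sum_{k\in H}(u_k-\lambda)$, some $w\in H$ has $u_w-\lambda\ge c/t^4\ge t\delta$. Guess $L_1$, $|H|$, $w$, and the set of cities with $u_k\le\lambda$.

Run the dynamic program on
\[
I=\{k\notin L_1+j:\ u_k\le\lambda,\ \bar y_k\ge0\},
\]
with signatures $(1,\lfloor u_k/\delta\rfloor)$ and scores $(\bar v_k,-u_k)$. Note that $I\cap B=L$. Guess the signature of $L$, and let $\tilde L$ be the subset stored for it. Then $|\tilde L|=|L|$, $\bar v(\tilde L)\ge\bar v(L)$, and $u(\tilde L)\ge u(L)-t\delta$.

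We show that $u(\tilde L)\le u(L)$. If $\bar v(\tilde L)=\bar v(L)$, this follows from the second component of the score. So suppose that $\bar v(\tilde L)>\bar v(L)$ and $u(\tilde L)>u(L)$. Pair the cities of $L\setminus\tilde L$ with those of $\tilde L\setminus L$, and view each pair as a swap in $F$. First perform all swaps that increase $\bar v$. There is at least one, and by \ref{P2} each of them decreases the capacity. Then perform the other swaps one at a time, until the capacity is at least $u(F)$ again. At this point, the value exceeds $\bar v(F)$, and the surplus capacity is less than $u_k$, where $k$ is the last city swapped in. Fill all these cities and give $b_j$ letters to $j$. Then remove the surplus from $k$ if $\bar y_k=0$, and otherwise from $j$, which is possible by \ref{P1}. The result lies in $A_{t-1}$ and is better than $b$, a contradiction.

Let $\tilde H$ consist of $w$ and the $|H|-1$ cities of highest weight among the other cities with $u_k>\lambda$. Their weights are non-negative, and $\bar y(\tilde H)\ge\bar y(H)$. Add $\tilde S=\tilde L\cup L_1\cup\tilde H$ to the list. It has $|S|$ cities and satisfies $h_\lambda(\tilde S)\le\ell$ and $u(\tilde S)\ge\ell-t\delta+(u_w-\lambda)\ge\ell$. So $\tilde S$ is feasible and has level at least $\lambda$. By \eqref{eq:good},
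\[
\bar y\cdot a^{\tilde S}\ge\bar v(\tilde L)+\bar v(L_1)+\lambda\,\bar y(\tilde H)\ge\bar y\cdot a^S\ge\bar y\cdot p .
\]

\medskip\noindent\textbf{Type (B).}
Guess $\alpha$, $\Gamma$, the value $\beta$, and the least multiple $\tilde c$ of $\delta$ with $\tilde c\ge c$. Outside of $\Gamma$, the weights $y$ and $\bar y$ agree. So we know the set $\Phi=\Gamma\cup\{k:v_k>t\beta\}\subseteq S$ and the values $v_k$ for $k\notin\Phi$. Let $\delta'=\beta/(8t^4)$. Since $\beta\le2\gamma c$ and $v_\alpha\ge\gamma c/t^3$, we have
\[
t\delta'\le v_\alpha/4\qquad\text{and}\qquad\gamma t\delta\le v_\alpha/4 .
\]

Run the dynamic program on $I=\{k\notin\Phi:y_k\ge0\}$ with the polynomially bounded signatures
\[
\bigl(1,\ \lfloor u_k/\delta\rfloor,\ \lfloor\min(u_k,\tilde c)/\delta\rfloor,\ \lfloor v_k/\delta'\rfloor\bigr)
\]
and the scores specified below. Guess the signature of $S\setminus\Phi$, and let $\tilde S$ be the union of $\Phi$ and the stored subset. Then $|\tilde S|=|S|$, $|e(\tilde S)-e(S)|\le t\delta$, $v(\tilde S)\ge v(S)-t\delta'$, and
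\[
h_c(\tilde S)\le h_{\tilde c}(\tilde S)\le h_{\tilde c}(S)+t\delta\le h_c(S)+2t\delta\le\ell .
\]
By the form of $\Gamma$, all big cities have $y_k\le\gamma$. Hence \eqref{eq:lin} applies to $\tilde S$ whenever $\tilde S$ is feasible.

For (B1), use the scores $u_k$. Then $e(\tilde S)\ge e(S)\ge0$, and
\[
y\cdot a^{\tilde S}\ge v(S)-t\delta'-\gamma\,e(S)-\gamma t\delta\ge m+v_\alpha-\tfrac14v_\alpha-\tfrac12v_\alpha-\tfrac14v_\alpha=m .
\]
For (B2), use the scores $v_k-y_\alpha u_k$. Then $e(\tilde S)\ge c/(2t^3)-t\delta\ge0$, and
\[
y\cdot a^{\tilde S}\ge v(\tilde S)-y_\alpha e(\tilde S)\ge v(S)-y_\alpha e(S)\ge m+v_\alpha-y_\alpha u_\alpha=m .
\]
We add the sets for both scores to the list. One of them is good, and \eqref{eq:good} completes the proof.
\end{proof}

\end{document}
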